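\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}
\title{Universal limits on the dielectric loss in glass under arbitrary bias and microwave fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the exact limits within which a time dependent electric bias can change the resonant loss due to two-level systems in glass. For every bias waveform, every microwave pulse and all relaxation times $T_2\leq 2T_1$, the loss tangent lies between its saturated steady state value and its linear response value. Neither limit can be improved. The upper limit follows from an identity that expresses the normalized loss as the number of Bethe ansatz clusters per photon in an auxiliary waveguide. For a uniform sweep we reduce the loss, with relaxation included, to a one-dimensional scattering problem and bound its distance from the universal maximum independently of $T_1$ and $T_2$.
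\end{abstract}

\maketitle

Tunneling two-level systems (TLS) in amorphous dielectrics \cite{AHVP} are a leading source of microwave loss in superconducting qubits, resonators and photon detectors \cite{Martinis,Gao,Review}. A strong ac field saturates the resonant TLS and lowers the loss \cite{Schickfus}. A time dependent electric bias brings other TLS into resonance, which makes it a tool both for studying these defects and for controlling their absorption.

Burin, Khalil and Osborn \cite{BKO} described a uniformly swept bias by independent Landau-Zener transitions. They showed that a fast sweep returns the loss tangent to its linear response value, which they identified as a universal maximum. Their derivation omits relaxation during a crossing, and they included it numerically. The effect was observed in silicon nitride \cite{Khalil} and has been used to measure TLS dipole moments \cite{Khalil,Yu}.

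Later work has addressed other kinds of motion of the TLS energy. Matityahu {\it et al.} \cite{Matityahu} treated a periodic bias as a sequence of coherent Landau-Zener crossings. They found that interference lowers the loss, and argued that it can fall even below its value without bias. The stationary absorption under Lorentzian spectral diffusion was found by Burin and Maksymov \cite{BM}, and fast fluctuators were examined in Ref.~\cite{B25}. Each of these theories concerns a particular waveform or noise process. They leave open whether a suitably designed bias can raise the loss above the linear value or reduce it below the saturated one.

In this paper we prove that neither is possible in the standard Bloch description of resonant TLS. At low temperature
\begin{equation}
\tan(\delta_{s})\leq\tan(\delta)\leq\tan(\delta_{0})
\label{eq:main}
\end{equation}
for any bias and any microwave pulse. Here $\tan(\delta_0)$ is the linear loss tangent and $\tan(\delta_s)$ is the unbiased steady state loss tangent at the peak ac amplitude. We do not assume isolated crossings, weak relaxation or a weak saturation. We then treat the uniform sweep with relaxation exactly, which also shows that the upper limit is optimal.

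A TLS with asymmetry $\Delta$ and tunneling amplitude $\Delta_0$ has energy $E=\sqrt{\Delta^2+\Delta_0^2}$, and these parameters have the distribution $P_0/\Delta_0$ \cite{AHVP}. Its dipole moment $p$ makes an angle $\theta$ with the parallel bias and ac fields. The ac field has carrier frequency $\omega$ and a slow, possibly complex, envelope $F_{ac}(t)$. As in Ref.~\cite{BKO} we use the rotating frame approximation, linearize the energy near resonance, and take the TLS density and the rates $\gamma_{1,2}=1/T_{1,2}$ at $E=\hbar\omega$. With $u=\Delta_0/\hbar\omega$, the detuning is $D+b(t)$, where $D$ is uniformly distributed, and the shift $b$ and Rabi frequency $\Omega_R$ are given by
\begin{align}
\hbar b(t)&=-2p\cos(\theta)\sqrt{1-u^2}\,F_{bias}(t),\nonumber\\
\hbar\Omega_R(t)&=p\cos(\theta)\,u\,F_{ac}(t).
\end{align}

The bias can be moved into the phase of the drive. We put $\Phi=\int^t b\,dt'$ and $\Omega=\Omega_Re^{i\Phi}$, and represent the density matrix by $S=2i\rho_{eg}e^{i\Phi}$ and $w=\rho_{gg}-\rho_{ee}$. The Bloch equations become
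\begin{align}
\frac{dS}{dt}&=-(iD+\gamma_2)S+\Omega w,\nonumber\\
\frac{dw}{dt}&=-\gamma_1(w-w_0)-{\rm Re}(\Omega^*S),
\label{eq:Bloch}
\end{align}
with $\gamma_2\geq\gamma_1/2>0$. We set the equilibrium population difference $w_0$ to unity, as appropriate for $k_BT\ll\hbar\omega$, and restore it at the end. The TLS are in equilibrium for $t<0$. The drive $\Omega(t)$ is any bounded, piecewise continuous complex function that vanishes outside an interval $0<t<\tau$. Continuous operation is the limit $\tau\to\infty$.

One TLS absorbs $N(D)=\frac12\int{\rm Re}(\Omega^*S)dt$ photons. We define the normalized absorption
\begin{equation}
R=\frac{2}{\pi\|\Omega\|^2}\int_{-\infty}^{\infty}N(D)\,dD,\quad \|\Omega\|^2=\int|\Omega|^2dt,
\label{eq:R}
\end{equation}
which equals unity in linear response. In cgs units the loss tangent is the absorbed energy per unit volume divided by $\epsilon\omega\int|F_{ac}|^2dt/8\pi$, where $\epsilon$ is the permittivity. Summing with the density $P_0\hbar\,dD\,du/(u\sqrt{1-u^2})$ and averaging over dipole directions gives
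\begin{equation}
\frac{\tan(\delta)}{\tan(\delta_0)}=3\int_0^1\cos^2(\theta)\,d\cos(\theta)\int_0^1\frac{u\,du}{\sqrt{1-u^2}}\,R,
\label{eq:average}
\end{equation}
where $\tan(\delta_0)=4\pi^2P_0p^2/(3\epsilon)$.

Without bias and at constant amplitude, the stationary solution of Eq.~(\ref{eq:Bloch}) gives the familiar result $R=(1+\Omega_R^2T_1T_2)^{-1/2}$ \cite{Schickfus}. The weight in Eq.~(\ref{eq:average}) is positive and normalized. Therefore Eq.~(\ref{eq:main}) follows, also for a distribution of dipole sizes, once we show that
\begin{equation}
\frac{1}{\sqrt{1+\Omega_m^2T_1T_2}}\leq R\leq1,\quad \Omega_m=\sup_t|\Omega(t)|.
\label{eq:bounds}
\end{equation}

We start with the lower limit. Let $\nu=1-w$. Eq.~(\ref{eq:Bloch}) gives
\begin{equation}
\frac{d}{dt}\frac{|S|^2+\nu^2}{2}={\rm Re}(\Omega^*S)-\gamma_2|S|^2-\gamma_1\nu^2,
\label{eq:balance}
\end{equation}
so that $N=\frac12\int(\gamma_2|S|^2+\gamma_1\nu^2)dt$. We Fourier transform in the detuning, as was done for spectral diffusion in Ref.~\cite{BM}, writing $S=\int e^{-iDq}\widehat S(q,t)dq$ and similarly for $\nu$. Then $iD$ becomes $\partial_q$, and the source term $\Omega$ is concentrated at $q=0$. For $q>0$ the functions $f=\widehat S(q,t)$, $g=\widehat S(-q,t)^*$ and $\mu=\widehat\nu(q,t)$ obey
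\begin{align}
(\partial_t+\partial_q+\gamma_2)f&=-\Omega\mu,\nonumber\\
(\partial_t-\partial_q+\gamma_2)g&=-\Omega^*\mu,\nonumber\\
(\partial_t+\gamma_1)\mu&=(\Omega^*f+\Omega g)/2.
\label{eq:waves}
\end{align}
Their boundary values at $q=0^+$ satisfy
\begin{equation}
f_0(t)-g_0(t)^*=\Omega(t).
\label{eq:jump}
\end{equation}
The wave $f$ describes the dephasing polarization and $g$ describes the returning echo. Integration along characteristics turns Eqs.~(\ref{eq:waves}) and (\ref{eq:jump}) into Volterra equations with a unique bounded solution. This solution vanishes for $q>t$ and decays exponentially for $t>\tau$. For $q>\tau$ one has $g=\mu=0$, and $\|f\|$ decays as $e^{-\gamma_2q}$.

We write $(a,c)={\rm Re}\int a^*c\,dt$ and take this scalar product of the three equations (\ref{eq:waves}) with $f$, $g$ and $\mu$, respectively. The time derivatives drop out, leaving
\begin{align}
-\tfrac12\partial_q\|f\|^2&=\gamma_2\|f\|^2+(\Omega^*f,\mu),\nonumber\\
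\tfrac12\partial_q\|g\|^2&=\gamma_2\|g\|^2+(\Omega g,\mu),\nonumber\\
0&=2\gamma_1\|\mu\|^2-(\Omega^*f+\Omega g,\mu).
\label{eq:norms}
\end{align}
By Parseval's theorem, $\int N\,dD$ is $\pi$ times the integral of $\gamma_2(\|f\|^2+\|g\|^2)+2\gamma_1\|\mu\|^2$ over $q>0$. Adding the three relations (\ref{eq:norms}) and integrating, we get
\begin{equation}
R=\frac{\|f_0\|^2-\|g_0\|^2}{\|f_0-g_0^*\|^2}\geq\frac{\|f_0\|-\|g_0\|}{\|f_0\|+\|g_0\|}.
\label{eq:flux}
\end{equation}

It remains to limit the size of the echo. We add the same three relations with weights $r^2$, $1$ and $r$, where $0<r<1$. With $B=\|g\|^2+r^2\|f\|^2$ this yields
\begin{align}
&\tfrac12\partial_q\left(\|g\|^2-r^2\|f\|^2\right)\nonumber\\
&\quad=\gamma_2B+2r\gamma_1\|\mu\|^2+(1-r)(\Omega g-r\Omega^*f,\mu)\nonumber\\
&\quad\geq\gamma_2B-\frac{(1-r)^2}{8r\gamma_1}\|\Omega g-r\Omega^*f\|^2\nonumber\\
&\quad\geq\left[\gamma_2-\frac{(1-r)^2\Omega_m^2}{4r\gamma_1}\right]B.
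\label{eq:monotone}
\end{align}
The first inequality comes from completing the square in $\mu$, and the second from $\|\Omega g-r\Omega^*f\|^2\leq2\Omega_m^2B$. The last bracket vanishes if we choose $r$ so that
\begin{equation}
\frac{1+r}{1-r}=\sqrt{1+\Omega_m^2T_1T_2}.
\end{equation}
Then $\|g\|^2-r^2\|f\|^2$ is nondecreasing in $q$ and tends to zero at infinity. Hence $\|g_0\|\leq r\|f_0\|$, and Eq.~(\ref{eq:flux}) gives $R\geq(1-r)/(1+r)$. This is the lower limit in Eq.~(\ref{eq:bounds}). It is reached in the unbiased steady state.

Next we derive the upper limit. In the absence of relaxation it is a known consequence of the Zakharov-Shabat trace formula \cite{ZS}, which relates the energy of a pulse to the excitation it leaves behind. That formula concerns a TLS in a pure state and does not cover relaxation during the pulse. To include relaxation we embed the TLS in a larger system whose evolution is unitary.

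Consider first $T_2=2T_1$, and couple the TLS to a one-way waveguide,
\begin{align}
\widehat H/\hbar={}&-i\int a^\dagger(x)\partial_xa(x)\,dx+D|e\rangle\langle e|\nonumber\\
&+\sqrt{\gamma_1}\left[a(0)|e\rangle\langle g|+{\rm h.c.}\right].
\label{eq:guide}
\end{align}
At $t=0$ the TLS is in its ground state, and the waveguide is in the coherent state $|\alpha\rangle$ with amplitude $\alpha(x)=\Omega(-x)/(2\sqrt{\gamma_1})$. Its mean photon number is
\begin{equation}
\langle n\rangle=\frac{\|\Omega\|^2}{4\gamma_1}.
\label{eq:nbar}
\end{equation}
Displacing the field by its coherent amplitude produces the classical drive $\Omega(t)$, and the remaining vacuum causes Markovian decay at the rate $\gamma_1$. The reduced state of the TLS therefore obeys Eq.~(\ref{eq:Bloch}) exactly \cite{Mollow}. The waveguide is only a mathematical device, so it does not matter that a real TLS emits phonons.

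The model (\ref{eq:guide}) was diagonalized by Rupasov and Yudson \cite{RY} (see also Ref.~\cite{Mahmoodian}). Its scattering operator $\widehat{\mathcal S}_D$ has the $n$-photon eigenfunctions
\begin{align}
\psi&=\sum_PA_P\prod_je^{ik_{Pj}x_j},\quad x_1<\dots<x_n,\nonumber\\
A_P&=\prod_{j<l}\left(1-\frac{i\gamma_1}{k_{Pj}-k_{Pl}}\right),
\label{eq:Bethe}
\end{align}
where $P$ runs over permutations. The eigenvalue is $\prod_j\mathcal T(k_j)$, with
\begin{equation}
\mathcal T(k)=\frac{k-D-i\gamma_1/2}{k-D+i\gamma_1/2}.
\end{equation}

The essential point for us is that the functions (\ref{eq:Bethe}) do not depend on $D$, and this can be checked directly. The stationary state is obtained by multiplying each plane wave by $\mathcal T(k)$ when its coordinate is positive. The amplitude of the excited TLS is proportional to the jump of the photon wave function at the origin. Its equation of motion holds term by term because $(k-D)(\mathcal T-1)=-i\gamma_1(\mathcal T+1)/2$. This amplitude must also be continuous when a second photon passes the origin, since an excited TLS cannot absorb. For adjacent photons with wave numbers $k$ and $k'$, the discontinuity is proportional to $A_{kk'}[(\mathcal T'-1)-(\mathcal T-1)\mathcal T']$, where $\mathcal T'=\mathcal T(k')$, plus the same term with $k$ and $k'$ exchanged. It vanishes when
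\begin{equation}
A_{kk'}(k-k'+i\gamma_1)+A_{k'k}(k'-k+i\gamma_1)=0.
\end{equation}
This condition does not contain $D$, and it is satisfied by Eq.~(\ref{eq:Bethe}).

The same functions are the eigenfunctions of the attractive Bose gas with Hamiltonian $-\sum_j\partial_j^2-2\gamma_1\sum_{j<l}\delta(x_j-x_l)$. They are bounded when the wave numbers form $M$ clusters, or strings,
\begin{equation}
k=\lambda_j+\frac{i\gamma_1}{2}(m_j+1-2l),\quad l=1,\dots,m_j,
\label{eq:strings}
\end{equation}
with real $\lambda_j$ and positive integers $m_j$ that add up to $n$. A cluster with $m_j=1$ is a free photon, and a larger one is a bound state. We use the completeness theorem \cite{HO} in the form of Theorem 2 of Ref.~\cite{PS} at zero time. It states that these functions, suitably normalized, resolve the identity on the symmetric $n$-particle space:
\begin{equation}
\sum_{M=1}^n\frac{1}{M!}\sum_{m_1+\dots+m_M=n}\int\frac{d^M\lambda}{(2\pi)^M}\,|\lambda,m\rangle\langle\lambda,m|=1.
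\label{eq:complete}
\end{equation}
Thus the weights $|\langle\lambda,m|\alpha\rangle|^2$, taken for all $n$, define a probability distribution of cluster configurations. We denote its averages by $\langle\dots\rangle$. It depends on the drive and on $\gamma_1$, but not on $D$. Within each cluster the factors $\mathcal T$ telescope, so the eigenvalue of $\widehat{\mathcal S}_D$ is
\begin{equation}
\Lambda_D=\prod_{j=1}^M\frac{\lambda_j-D-im_j\gamma_1/2}{\lambda_j-D+im_j\gamma_1/2}.
\label{eq:eigen}
\end{equation}

The absorption is $N=\gamma_1\int\rho_{ee}dt$, by the second of Eqs.~(\ref{eq:Bloch}). The time spent in the excited state can be found from the scattering phase, as in the theory of collision lifetimes \cite{Smith}. Let $\Psi_D(t)$ and $\Psi_{D+h}(t)$ evolve from the same initial state with detunings $D$ and $D+h$. The two Hamiltonians differ by $\hbar h|e\rangle\langle e|$. Integrating the time derivative of the overlap of these states gives
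\begin{align}
\langle\Lambda_D^*\Lambda_{D+h}\rangle&=\langle\alpha|\widehat{\mathcal S}_D^\dagger\widehat{\mathcal S}_{D+h}|\alpha\rangle\nonumber\\
&=1-ih\int_0^\infty\langle\Psi_D|e\rangle\langle e|\Psi_{D+h}\rangle\,dt.
\end{align}
After the pulse the last integrand is bounded by $e^{-\gamma_1(t-\tau)}$, and on the left side $|\partial_D\Lambda_D|\leq4n/\gamma_1$ has a finite average. We may therefore differentiate both sides at $h=0$, with the result
\begin{equation}
N(D)=\left\langle\sum_{j=1}^M\frac{m_j\gamma_1^2}{(D-\lambda_j)^2+m_j^2\gamma_1^2/4}\right\rangle.
\label{eq:line}
\end{equation}
Each Lorentzian has the area $2\pi\gamma_1$, whatever the size of its cluster. All terms are positive, so we can integrate over $D$ inside the average. With Eqs.~(\ref{eq:R}) and (\ref{eq:nbar}) we obtain
\begin{equation}
R=\frac{\langle M\rangle}{\langle n\rangle}\leq1,
\label{eq:count}
\end{equation}
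because there cannot be more clusters than photons. In this representation the linear loss counts every photon separately, and all saturation is due to the binding of photons into clusters.

A weak pulse provides a check of Eq.~(\ref{eq:count}). To lowest order $\langle n-M\rangle$ is the probability of the two-photon bound state,
\begin{equation}
\frac{\gamma_1}{4}\int dx\left|\int e^{-\gamma_1|y|/2}\alpha\left(x+\frac y2\right)\alpha\left(x-\frac y2\right)dy\right|^2.
\end{equation}
For a long unbiased pulse this is $4\tau|\alpha|^4/\gamma_1$. It gives $1-R=\Omega_R^2T_1^2$, in agreement with the expansion of $(1+2\Omega_R^2T_1^2)^{-1/2}$.

To include pure dephasing, $\gamma_\phi=\gamma_2-\gamma_1/2>0$, we eliminate $S$ from Eq.~(\ref{eq:Bloch}):
\begin{align}
&\frac{dw}{dt}+\gamma_1(w-1)\nonumber\\
&\quad=-{\rm Re}\int_0^t\Omega^*(t)\Omega(t')e^{-(iD+\gamma_2)(t-t')}w(t')\,dt'.
\label{eq:memory}
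\end{align}
Take this equation with $\gamma_2=\gamma_1/2$ and with the drive $\Omega e^{i\varphi}$, where $\varphi(t)$ is a Wiener process of variance $2\gamma_\phi t$. The increment $\varphi(t)-\varphi(t')$ is independent of $w(t')$, so averaging over $\varphi$ multiplies the kernel by $e^{-\gamma_\phi(t-t')}$. The averaged $w$ thus solves Eq.~(\ref{eq:memory}) with the actual rate $\gamma_2$. Since $N=\frac{\gamma_1}{2}\int(1-w)dt$, the actual $R$ is the average of Eq.~(\ref{eq:count}) over $\varphi$. This completes the proof of Eqs.~(\ref{eq:bounds}) and (\ref{eq:main}).

We now turn to a uniform sweep at constant real amplitude, $\Omega=\Omega_Re^{ivt^2/2}$. We take $v>0$, since complex conjugation together with $D\to-D$ reverses the sign of $v$. The norm $\int(|S|^2+\nu^2)dD$ of the difference of two solutions decays exponentially, by Eq.~(\ref{eq:balance}) without its source term. The loss in a long pulse is therefore given by the stationary solution, which has the form
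\begin{equation}
(f,g,\mu)=e^{-ivtq}\left(e^{ivt^2/2}\bar f,\ e^{-ivt^2/2}\bar g,\ \bar\mu\right).
\end{equation}
The barred functions depend only on $q$ and decay at infinity. With $\sigma_{1,2}=\gamma_{1,2}-ivq$, $X=\bar f+\bar g$ and $Y=\bar f-\bar g$, Eq.~(\ref{eq:waves}) gives $\bar\mu=\Omega_RX/(2\sigma_1)$ and
\begin{equation}
\frac{dX}{dq}=-\sigma_2Y,\quad\frac{dY}{dq}=-\left(\sigma_2+\frac{\Omega_R^2}{\sigma_1}\right)X.
\label{eq:XY}
\end{equation}
Eq.~(\ref{eq:jump}) requires that $X(0)$ be real and ${\rm Re}\,Y(0)=\Omega_R$. The equality in Eq.~(\ref{eq:flux}), taken per unit time, then reads
\begin{equation}
R=\frac{X(0)}{\Omega_R}=\left.\frac{|X|^2}{{\rm Re}(X^*Y)}\right|_{q=0}.
\label{eq:RXY}
\end{equation}
The last form does not depend on the normalization of the solution.

In the variable $z=-i\gamma_2q-vq^2/2$, Eq.~(\ref{eq:XY}) becomes $Y=i\,dX/dz$ together with
\begin{align}
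&\frac{d^2X}{dz^2}+[1+U(z)]X=0,\quad U=\frac{\Omega_R^2}{\sigma_1\sigma_2},\nonumber\\
&\sigma_2=\sqrt{\gamma_2^2+2vz},\quad\sigma_1=\sigma_2+\gamma_1-\gamma_2.
\label{eq:Schr}
\end{align}
Positive $q$ corresponds to a curve in the lower half of the $z$ plane. The function $U$ is analytic in this half plane and on the ray $z\geq0$, and its $j$th derivative is $O(|z|^{-1-j})$ at infinity. We apply the Liouville-Green theorem \cite{Olver} along vertical paths from $-i\infty$. It provides a solution that is asymptotic to a constant times $(1+U)^{-1/4}\exp(-i\int^z\sqrt{1+U}\,dz')$, uniformly in this region and together with its derivative. This is the required solution, since it decays as $e^{-\gamma_2q}$ for real $q$.

On the ray $z\geq0$ the function $U$ is real and this solution is a traveling wave. We normalize it so that $|X|\to1$ as $z\to+\infty$. The flux ${\rm Re}(X^*Y)$ is conserved along the ray and equals unity, so Eq.~(\ref{eq:RXY}) reduces to
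\begin{equation}
R=|X(0)|^2.
\label{eq:Jost}
\end{equation}
The loss at any sweep rate, amplitude and relaxation times is thus the squared modulus of the Jost function of the attractive potential $-U$. Eqs.~(\ref{eq:average}), (\ref{eq:Schr}) and (\ref{eq:Jost}) determine the entire crossover that was obtained by Monte-Carlo averaging in Refs.~\cite{BKO,Khalil}.

For $\gamma_1=\gamma_2=\gamma$ the potential is a shifted Coulomb potential. In terms of the Coulomb wave functions $F_0$ and $G_0$ \cite{AS} we then have
\begin{align}
&R=F_0^2(\eta,z_0)+G_0^2(\eta,z_0),\nonumber\\
&\eta=-\frac{\Omega_R^2}{4v},\quad z_0=\frac{\gamma^2}{2v}.
\label{eq:Coulomb}
\end{align}
This is the swept bias counterpart of the confluent hypergeometric solution for spectral diffusion \cite{BM}. As $\gamma\to0$ one has $F_0\to0$ and $G_0^2\to(e^{2\pi\eta}-1)/(2\pi\eta)$. Then $R=\frac{2v}{\pi\Omega_R^2}(1-e^{-\pi\Omega_R^2/2v})$, so the Landau-Zener result of Ref.~\cite{BKO} appears here as an inverse Gamow factor.

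Eq.~(\ref{eq:Jost}) also controls the approach to the maximum for general $T_1$ and $T_2$. Let $\chi$ be the real solution of Eq.~(\ref{eq:Schr}) on $z\geq0$ with $\chi(0)=0$ and $\chi'(0)=1$. Evaluating its Wronskian with $X$ at zero and at infinity gives $R=\lim_{z\to\infty}(\chi^2+\chi'^2)$. Since $U'<0$, differentiation shows that $(1+U)\chi^2+\chi'^2$ never increases, while $\chi^2+\chi'^2/(1+U)$ never decreases. The first property gives $|\chi'|\leq1$ and $|\chi|\leq z$. It also confirms $R\leq1$ for this waveform without the Bethe ansatz. The second gives $R\geq(\chi^2+\chi'^2)/(1+U)$ at every $z$.

On the ray we can put $q=iy$ with $y\geq0$. Then $z=\gamma_2y+vy^2/2\leq y\sigma_2$ and $\sigma_1\geq vy$, so $U\leq\kappa/z$ with $\kappa=\Omega_R^2/v$. It follows that $(\chi^2+\chi'^2)'=-2U\chi\chi'\geq-2\kappa$, and hence $R\geq(1-2\kappa z)/(1+\kappa/z)$. Choosing $z=1/\sqrt2$ we find
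\begin{equation}
0\leq1-R\leq2\sqrt2\,\frac{\Omega_R^2}{v}.
\label{eq:fast}
\end{equation}

In the glass, $\Omega_R^2/v\leq\Omega_{R0}^2/(v_0\sqrt{1-u^2})$, where $\hbar\Omega_{R0}=pF_{ac}$ and $\hbar v_0=2p|dF_{bias}/dt|$. We insert the smaller of the bound (\ref{eq:fast}) and unity into Eq.~(\ref{eq:average}) and integrate over $\sqrt{1-u^2}$. For $\beta=2\sqrt2\,\Omega_{R0}^2/v_0\leq1$ the result is
\begin{equation}
0\leq1-\frac{\tan(\delta)}{\tan(\delta_0)}\leq\beta\left(1+\ln\frac1\beta\right).
\label{eq:fastglass}
\end{equation}
The condition $v_0\gg\Omega_{R0}^2$ is therefore sufficient for the universal loss at any relaxation and decoherence rates, and the upper limit in Eq.~(\ref{eq:main}) cannot be lowered.

At finite temperature a constant $w_0=\tanh(\hbar\omega/2k_BT)$ simply multiplies $R$, because Eq.~(\ref{eq:Bloch}) is linear. It was pointed out in Ref.~\cite{BKO} that a swept TLS may retain the population it had at another energy, so that the loss can exceed its thermal linear value. To allow for this, let $w_0$ depend arbitrarily on $D$ and $t$, at fixed $\gamma_{1,2}$. We introduce functions that vanish after the pulse and obey
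\begin{align}
-\frac{d\widetilde S}{dt}&=(iD-\gamma_2)\widetilde S+\Omega(1-\widetilde\nu),\nonumber\\
-\frac{d\widetilde\nu}{dt}&=-\gamma_1\widetilde\nu+{\rm Re}(\Omega^*\widetilde S).
\end{align}
The pair $\widetilde S^*(-t)$, $1-\widetilde\nu(-t)$ solves the zero temperature Bloch equations with the drive $\Omega^*(-t)$. Thus $\widetilde\nu/2$ is a probability and is nonnegative. Substitution shows that the time derivative of ${\rm Re}(\widetilde S^*S)+\widetilde\nu w$ is $\gamma_1w_0\widetilde\nu-{\rm Re}(\Omega^*S)$. Integrating over all times gives $N=\frac{\gamma_1}{2}\int w_0\widetilde\nu\,dt$, which is monotonic in $w_0$. For $0\leq w_{\min}\leq w_0\leq w_{\max}$ we conclude that
\begin{equation}
\frac{w_{\min}}{\sqrt{1+\Omega_m^2T_1T_2}}\leq R\leq w_{\max}\leq1.
\label{eq:thermal}
\end{equation}
A memory of thermal populations can therefore never raise the loss above its zero temperature linear value.

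These limits can be compared with experiment without knowing the bias waveform. They also hold for each realization of spectral diffusion, provided that it is a classical frequency noise independent of $D$ and of the state of the resonant TLS. In that case $\tan(\delta_s)$ is the steady state value without this noise. Since a pulse can be cut off at any moment, the limits apply to the energy absorbed up to any time, and to the period average under a periodic bias. They do not restrict the instantaneous absorption during a transient.

In particular, interference between repeated crossings can remove the extra loss produced by a sweep, but within Eq.~(\ref{eq:Bloch}) it cannot bring the loss below the unbiased value at the same ac amplitude. The further reduction discussed in Ref.~\cite{Matityahu} requires an ingredient outside this model. Candidates are bias excursions comparable to $\hbar\omega$ and a small number of resonant TLS, both of which were present in that experiment. Likewise, a loss above $\tan(\delta_0)$ would signal other physics, such as a bias induced change in the TLS density. Our derivation assumes a continuum of independent TLS in a classical field, with a density and relaxation rates that are constant over the relevant range of energies.

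In conclusion, we have shown that the saturated and linear loss tangents are the optimal lower and upper limits of the resonant TLS loss under arbitrary bias and microwave fields. The universal value found for fast Landau-Zener sweeps is a maximum over all waveforms, including those with coherent multiple crossings and relaxation during a crossing. For a uniform sweep the loss between the two limits is given exactly by one scattering amplitude.

\end{document}
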